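# Concatenating necklaces into superpermutations: The fourth term has order (n−4)!

Claude

*Autonomous unpublished manuscript*

**Abstract.** A superpermutation is a string over $n$ symbols that contains all $n!$ permutations as substrings. Since 2018, the shortest length $L(n)$ has been known to equal $n!+(n-1)!+(n-2)!+O((n-3)!)$, and it has been open whether a term of order $(n-3)!$ is needed. We show that it is not, and we determine the order of the fourth term:
$$L(n)=n!+(n-1)!+(n-2)!+\Theta((n-4)!).$$
The construction adapts the principle behind the concatenation trees of Sawada, Sears, Trautrim, and Williams. Necklaces are concatenated in an order that makes their rotations appear across the boundaries between neighbors, and the resulting cycles are then joined. Our order is steered by a Hamming-code syndrome. It loses a few rotations, but these can be recovered for almost exactly the number of symbols that their loss saves.

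## 1 Introduction

A *superpermutation* of order $n$ is a string over $\{1,2,\ldots,n\}$ in which every permutation of these symbols occurs as a substring. For example, $123121321$ is a superpermutation of order 3. Let $L(n)$ be the length of a shortest one.

Ashlock and Tillotson [2] asked for $L(n)$ in 1993 and conjectured that it equals $1!+2!+\cdots+n!$. This holds for $n\le5$, but Houston [9] refuted it for every $n\ge 6$. The standard general bounds are
$$n!+(n-1)!+(n-2)!+n-3\ \le\ L(n)\ \le\ n!+(n-1)!+(n-2)!+(n-3)!+n-3 .$$
The lower bound is due to an anonymous author [1]. The upper bound is due to Egan [3], who adapted a Hamilton cycle construction of Williams [11]. Engen and Vatter [4] survey this history and record the early hope that the lower bound could be raised by almost $(n-3)!$.

Egan's bound is not exact. Coanda, and then Egan and Houston, improved it for $n=7$ (see [4]). In July 2026, Raudvere improved it for $n=8$ and Echols for $n=9,10$ [5]. We also recall two informal announcements that we have not been able to verify, and on which nothing below depends. One, by Pantone, lowers the coefficient of $(n-3)!$ to a smaller positive constant. The other, by Hunter and Raudvere, adds a term of order $(n-4)!$ to the lower bound. Even with these, the two bounds on the fourth term differ by a factor of order $n$.

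In this paper we close that gap to a constant factor. A small case shows the starting point. For $n=4$, concatenate the necklaces $132$ and $123$ and the shorter string $12$ to get the cyclic string
$$132\ \ 123\ \ 12 .$$
It contains all six permutations of $\{1,2,3\}$. Each of them is also a substring of one of the six cyclic arrangements of $\{1,2,3,4\}$, so those six cycles can be spliced in with no additional symbols. The result is a single cycle containing all 24 permutations.

For general $n$, the same recipe uses exactly $n!+(n-1)!+(n-2)!$ symbols. However, it produces $(n-3)!$ separate cycles, and connecting them is what costs the fourth term.

To obtain far fewer cycles, we borrow the main idea of *concatenation trees* [10]. That framework explains and generalizes the necklace concatenation of Fredricksen and Maiorana [6]. Each node of a cycle-joining tree is given a representative and a *change index*. The nodes are then ordered so that each leaf is preceded by its own suffix after the change index and followed by its own prefix before it. Change indices thus determine which rotations appear in the concatenation. We apply this principle to necklaces that differ by a transposition, and we use it to locate the rotations that a given order may lose.

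> **Main result:** For every $n\ge 15$,
> $$\tfrac34\,(n-4)!\ \le\ L(n)-n!-(n-1)!-(n-2)!\ \le\ 60\,(n-4)! .$$

The new contribution is the upper bound. It has three consequences.

1. The coefficient of $(n-3)!$ in $L(n)$ is zero. For large $n$, this improves on every upper bound with a positive coefficient.
2. Egan's bound is improved for every $n\ge52$.
3. No lower bound can have a fourth term of larger order than $(n-4)!$.

We prove the lower bound to keep the result self-contained, and we claim no priority for it. We do not determine the best constant in front of $(n-4)!$.

**Outline.** Section 2 gives notation and two lemmas on joining and concatenating cycles. Section 3 introduces indexed frames and a successor rule for them. Section 4 turns the orbits of this rule into concatenation cycles and proves the upper bound. Section 5 proves the lower bound.

## 2 Preliminaries

Let $\Sigma=\{1,2,\ldots,n\}$ with $n\ge4$. The three largest symbols have special roles, and we write
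$$\mathtt x=n,\qquad \mathtt y=n-1,\qquad \mathtt z=n-2 .$$

The rotations of a string form its *necklace class*, and the lexicographically least of them is a *necklace*. If $1\in A\subseteq\Sigma$, then a permutation of $A$ is a necklace exactly when it begins with 1. Let $\mathbf N(A)$ be the set of these necklaces. We abbreviate $\mathbf N=\mathbf N(\Sigma)$, and $\mathbf N_s=\mathbf N(\Sigma\setminus\{s\})$ for $s\neq1$. For example, if $n=4$ then $\mathbf N_{\mathtt x}=\{123,132\}$.

The substrings of a cyclic string $U$ are the substrings of $UUU\cdots$. We say that $U$ *touches* $\nu\in\mathbf N$ if $U$ and $\nu$, both read cyclically, have a common substring of length $n-1$.

**Remark 1.** Let $\alpha=a_1\cdots a_{n-1}\in\mathbf N_s$, and obtain $\nu$ by inserting $s$ after $a_i$. Every cyclic string containing $a_{i+1}\cdots a_{n-1}a_1\cdots a_i$ touches $\nu$. In particular, $\alpha$ itself touches every $\nu\in\mathbf N$ that becomes $\alpha$ when $s$ is deleted.

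### 2.1 Cycle joining

Let $\mathcal F$ be a family of cyclic strings over $\Sigma$. Its *touch graph* is the bipartite graph on $\mathcal F$ and $\mathbf N$ in which $U$ is adjacent to $\nu$ when $U$ touches $\nu$. The next lemma is classical cycle joining, which goes back to Hierholzer [8].

**Lemma 2.** *If the touch graph of $\mathcal F$ has at most $t$ components, then*
$$L(n)\le n!+\sum_{U\in\mathcal F}|U|+t(n-1).$$

*Proof.* Consider the de Bruijn graph whose vertices are the strings of length $n-1$ and whose edges are the strings of length $n$. A cyclic string $U$ traces a closed walk with $|U|$ edges. The walk of $\nu\in\mathbf N$ consists of the $n$ rotations of $\nu$.

Take the union, with multiplicity, of the walks of all members of $\mathcal F$ and $\mathbf N$. It has $n!+\sum|U|$ edges, and these include every permutation. Touching walks share a vertex, so the union has at most $t$ components. Every vertex has equal in-degree and out-degree, so every component has an Euler circuit. A circuit with $e$ edges spells a linear string of length $e+n-1$ containing all of those edges. Write these strings one after another. ∎

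### 2.2 Concatenating necklaces

The following lemma isolates the prefix and suffix argument behind the main theorem of [10]. It uses one index for each neighbor of a necklace.

**Lemma 3.** *Let $1\le p,q\le n-1$. Suppose that $\alpha=a_1\cdots a_{n-1}\in\mathbf N_{\mathtt x}$ occurs in a cyclic string $U$, immediately preceded by $a_{q+1}\cdots a_{n-1}$ and immediately followed by $a_1\cdots a_{p-1}$. If $i<p$ or $i\ge q$, then $U$ touches the necklace obtained by inserting $\mathtt x$ after $a_i$.*

*Proof.* If $i<p$, then $a_{i+1}\cdots a_{n-1}a_1\cdots a_i$ occurs across the right end of $\alpha$. If $i\ge q$, it occurs across the left end. Apply Remark 1. ∎

We call $q$ an *entry index* and $p$ an *exit index* of $\alpha$. If the neighbors of $\alpha$ also belong to $\mathbf N_{\mathtt x}$, we may take $q$ to be the last position where $\alpha$ differs from its predecessor, and $p$ to be the first position where it differs from its successor. An insertion of $\mathtt x$ can be missed only if $p<q$ and $\mathtt x$ lies between $a_p$ and $a_q$.

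### 2.3 Insights into the fourth term

Call a necklace in $\mathbf N(\Sigma\setminus\{\mathtt x,\mathtt z\})$ a *host*. Given a host $\eta$, insert $\mathtt z$ after each of its $n-2$ symbols in turn, from left to right. Concatenate the results and append one copy of $\eta$. This is the recipe from the introduction. The position of $\mathtt z$ serves as both entry and exit index, so nothing is missed. However, each of the $(n-3)!$ hosts gives its own component.

We will let $\mathtt z$ move backward over a small part of each host, changing hosts at both turning points. One cycle then passes through $\Theta(n)$ hosts. Two things must be arranged for this to help.

First, the turning points of different hosts must fit together so that each necklace is used exactly once. This is the purpose of Section 3.

Second, backward motion saves some of the appended copies of hosts, but it also misses some necklaces. We choose the turning points without looking at $\mathtt y$. The missed necklaces then come in groups that differ only in the position of $\mathtt y$, and by Remark 1 a single string of length $n-1$ touches a whole group. The cost of these strings cancels the saving up to $O((n-4)!)$.

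## 3 Indexed frames

Throughout Sections 3 and 4, let $K\ge2$ be a power of two such that
$$h=n-3-5K\ge1 .$$
A *frame* is a necklace in $\mathbf N(\{1,\ldots,n-3\})$. There are $(n-4)!$ frames.

Divide the positions of a frame into $K$ consecutive *blocks*, numbered $0,\ldots,K-1$. Block $c$ has length $b_c$, where $b_c=5$ for $c<K-1$ and $b_{K-1}=5+h$. Block numbers are always reduced modulo $K$.

The second and third positions of a block form its *left pair*, and its last two positions form its *right pair*. The $h$ positions between the two pairs of block $K-1$ are *free*. Let $\ell_c$ exchange the two symbols in the left pair of block $c$, and let $r_c$ do the same for the right pair. The pairs are disjoint and avoid position 1, so these maps are commuting involutions on the set of frames.

Let $\oplus$ denote bitwise exclusive or on $\{0,\ldots,K-1\}$.

> **Index of a frame.** Give the left pair of block $c$ the weight $c\oplus(c-1)$, and give its right pair the weight $c\oplus(c+1)$. The *index* $\operatorname{ind}(\omega)$ of a frame $\omega$ is the $\oplus$-sum of the weights of the pairs whose symbols are in decreasing order.

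This is the syndrome device of Hamming codes [7], in which changing one bit changes a checksum by a prescribed amount. Let $\Omega_c$ be the set of frames with index $c$.

**Lemma 4.** *The map $r_c$ is a bijection from $\Omega_{c+1}$ to $\Omega_c$, and $\ell_c$ is a bijection from $\Omega_c$ to $\Omega_{c-1}$. Hence $|\Omega_c|=(n-4)!/K$ for every $c$.*

*Proof.* Exchanging the symbols of a pair adds its weight to the index, with respect to $\oplus$. So the involution $r_c$ interchanges $\Omega_{c+1}$ and $\Omega_c$, and the involution $\ell_c$ interchanges $\Omega_c$ and $\Omega_{c-1}$. ∎

### 3.1 A successor rule

A *state* is a pair $(\omega,c)$ consisting of a frame and a block number. Its *offset* is $c-\operatorname{ind}(\omega)$ modulo $K$.

> **Successor rule for states.**
> $$\operatorname{next}(\omega,c)=\begin{cases}(r_c\,\omega,\ c)&\text{if }\operatorname{ind}(\omega)=c+1;\\ (\ell_c\,\omega,\ c)&\text{if }\operatorname{ind}(\omega)=c;\\ (\omega,\ c+1)&\text{otherwise.}\end{cases}$$

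**Example 1.** Let $K=4$. The left pairs have weights $3,1,3,1$, and the right pairs have weights $1,3,1,3$. The increasing frame $\omega$ has index 0, and the rule gives
$$(\omega,0)\to(\ell_0\omega,0)\to(\ell_0\omega,1)\to(\ell_0\omega,2)\to(r_2\ell_0\omega,2).$$
The indices are $0,3,3,3,2$, and the offsets are $0,1,2,3,0$.

**Lemma 5.** *The map $\operatorname{next}$ is a permutation of the states, and it has exactly $(n-4)!/K$ orbits.*

*Proof.* By Lemma 4, each case of the rule increases the offset by 1 modulo $K$. The offset determines which case applies, and each case is injective. Hence $\operatorname{next}$ is a permutation. Moreover, every orbit contains a state of offset 0 and has length divisible by $K$.

Starting from a state $(\omega,c)$ of offset 0, a round of $K$ steps leads to $(r_{c-2}\ell_c\,\omega,\ c-2)$. The first round that ends in block $c$ is therefore round $K/2$. By then, both pairs of every block with the same parity as $c$ have been exchanged exactly once, so the frame is not $\omega$. Another $K/2$ rounds restore $\omega$.

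Thus every orbit has length $K^2$. Since there are $K(n-4)!$ states, the count follows. ∎

## 4 Concatenation cycles

For a frame $\omega$ and $1\le j\le n-3$, let $\omega^{(j)}$ be the host obtained by inserting $\mathtt y$ after the $j$th symbol of $\omega$. Every host arises exactly once in this way.

A host inherits the blocks of its frame, with $\mathtt y$ joining the block of the symbol before it. The left and right pairs still refer to symbols of the frame, even if $\mathtt y$ lies between them. For fixed $j$, the positions occupied by $\mathtt y$, the blocks, and the pairs do not depend on $\omega$.

The *sweep* $S_j(\omega,c)$ is the list of necklaces obtained by inserting $\mathtt z$ after each symbol of block $c$ of $\omega^{(j)}$. If $\operatorname{ind}(\omega)\ne c$, the sweep is *forward* and lists the insertions from left to right. If $\operatorname{ind}(\omega)=c$, it is *backward* and lists them from right to left. Every sweep has at least five members, and the sweeps partition $\mathbf N_{\mathtt x}$.

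> **Concatenation cycles.** Let $O$ be an orbit of $\operatorname{next}$, and let $1\le j\le n-3$. The cyclic string $U_{O,j}$ is the concatenation of the sweeps $S_j(\omega,c)$ as $(\omega,c)$ runs around $O$. Whenever a state $(\omega,K-1)$ is followed by $(\omega,0)$, one copy of the host $\omega^{(j)}$ is placed between the two sweeps.

**Example 2.** Suppose that $\omega$ has index 1, that its block 0 is $12345$, and that $\mathtt y$ lies in another block. Omitting the common suffix, three consecutive sweeps are:

| State | Sweep |
|---|---|
| $(\omega,0)$ | `1z2345 12z345 123z45 1234z5 12345z` |
| $(r_0\omega,0)$ | `12354z 1235z4 123z54 12z354 1z2354` |
| $(\ell_0r_0\omega,0)$ | `1z3254 13z254 132z54 1325z4 13254z` |

The necklace beginning `12345z` has entry index 6 and exit index 4. Lemma 3 accounts for all of its insertions of $\mathtt x$ except `1234x5z` and `12345xz`.

We supplement the concatenation cycles with three sets of cyclic strings, each string of length $n-1$.

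**Repairs.** For each frame $\omega$, with $c=\operatorname{ind}(\omega)$, the set $\mathbf R\subseteq\mathbf N_{\mathtt y}$ contains every string obtained from $\omega$ by one of the following operations.

- (R1) Replace the last two symbols $uv$ of block $c-1$ by $u\mathtt xv\mathtt z$ or $uv\mathtt x\mathtt z$.
- (R2) Replace the first three symbols $suv$ of block $c+1$ by $s\mathtt z\mathtt xuv$ or $s\mathtt zu\mathtt xv$.
- (R3) Insert $\mathtt{xz}$ or $\mathtt{zx}$ after a symbol of block $c$ other than its first or last.

**Patches.** A necklace in $\mathbf N$ is *exceptional* if it is obtained from a frame $\omega$ in one of two ways: by inserting $\mathtt{yxz}$ or $\mathtt{yzx}$ after the first symbol of block $\operatorname{ind}(\omega)$, or by inserting $\mathtt{xzy}$ or $\mathtt{zxy}$ after the last symbol of that block. Its *patch* is obtained by deleting the largest symbol that occupies a free position of $\omega$. Let $\mathbf P$ be the set of distinct patches.

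**Ties.** For each orbit $O$, choose a state $(\omega,c)\in O$ of offset 1. The *tie* of $O$ is obtained from $\omega$ by inserting $\mathtt{zx}$ after the third symbol of block $c$. Let $\mathbf T\subseteq\mathbf N_{\mathtt y}$ be the set of ties.

Let $\mathcal F$ consist of all concatenation cycles, repairs, patches, and ties. This family gives the upper bound.

> **Theorem 6.** *Let $K\ge2$ be a power of two, and suppose that $h=n-3-5K\ge1$. Then*
> $$L(n)\ \le\ n!+(n-1)!+(n-2)!+4(n-1)(n-4)!\left(\frac1K+\frac1h\right).$$

*Proof.* We first compute the total length of $\mathcal F$.

The concatenation cycles use each of the $(n-2)!$ necklaces in $\mathbf N_{\mathtt x}$ exactly once. This contributes $(n-1)!$ symbols. A host $\omega^{(j)}$ is used once if $\operatorname{ind}(\omega)\notin\{0,K-1\}$, and otherwise it is not used. By Lemma 4, there are $(1-2/K)(n-3)!$ such hosts, each of length $n-2$. Hence
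$$\sum_{O,j}|U_{O,j}|=(n-1)!+(n-2)!-\frac{2(n-2)!}{K}.\tag{1}$$

A frame of index $c$ gives $2+2+2(b_c-2)=2b_c$ repairs. The block lengths sum to $n-3$, so Lemma 4 gives
$$|\mathbf R|\le\sum_c 2b_c\,\frac{(n-4)!}{K}=\frac{2(n-3)!}{K}.\tag{2}$$

There are $4(n-4)!$ exceptional necklaces, and in each of them the $h$ free symbols are contiguous. Move the largest free symbol to any of the $h$ free positions, keeping the other free symbols in order. This changes no pair, so it preserves the index. It therefore gives $h$ distinct exceptional necklaces with the same patch. Together with Lemma 5, this shows that
$$|\mathbf P|\le\frac{4(n-4)!}{h},\qquad|\mathbf T|\le\frac{(n-4)!}{K}.\tag{3}$$

We defer the proof of the next claim to Section 4.2.1.

**Claim 7.** *The touch graph of $\mathcal F$ has at most $(n-4)!/K$ components.*

Lemma 2, Claim 7, and (1)–(3) show that $L(n)-n!-(n-1)!-(n-2)!$ is at most
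$$-\frac{2(n-2)!}{K}+\frac{2(n-1)(n-3)!}{K}+\frac{4(n-1)(n-4)!}{h}+\frac{2(n-1)(n-4)!}{K}.$$
The last term accounts for both the ties and the components. The first two terms sum to $2(n-3)!/K$, which is at most $2(n-1)(n-4)!/K$. The theorem follows. ∎

### 4.1 Choice of parameters

**Corollary 8.** *If $n\ge15$, then $L(n)\le n!+(n-1)!+(n-2)!+60(n-4)!$.*

*Proof.* Let $K$ be the largest power of two with $6K\le n-3$. Then $K\ge2$, and $u=h/K$ satisfies $1\le u<7$. Since $n-1=5K+h+2\le6K+h$, we have
$$(n-1)\left(\frac1K+\frac1h\right)\le7+u+\frac6u<15 .$$
The last inequality holds at $u=1$ and at $u=7$, and so it holds in between by convexity. Apply Theorem 6. ∎

**Remark 9.** Take $K=8$, so that $h=n-43$. For $n\ge44$, the last term of Theorem 6 is smaller than $(n-3)!$ exactly when $(n-43)(n-13)>336$. Thus Egan's bound is improved for all $n\ge52$.

### 4.2 Properties of concatenation cycles

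We now locate the necklaces that the concatenation cycles may miss.

**Lemma 10.** *Let $\nu\in\mathbf N$, and obtain $\alpha$ from $\nu$ by deleting $\mathtt x$. Suppose that $\alpha$ belongs to $S_j(\omega,c)$, where $(\omega,c)$ lies in the orbit $O$. If $U_{O,j}$ does not touch $\nu$, then one of the following holds.*

- *(a) $\operatorname{ind}(\omega)=c+1$, $\alpha$ is last in its sweep, and $\mathtt x$ lies between the first symbol of the right pair of block $c$ and $\mathtt z$.*
- *(b) $\operatorname{ind}(\omega)=c-1$, $\alpha$ is first in its sweep, and $\mathtt x$ lies between $\mathtt z$ and the second symbol of the left pair of block $c$.*
- *(c) $\operatorname{ind}(\omega)=c$, $\alpha$ is neither first nor last in its sweep, and $\mathtt x$ is adjacent to $\mathtt z$.*

*Proof.* Consecutive necklaces of $\mathbf N_{\mathtt x}$ in $U_{O,j}$ are related by one of three kinds of step.

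An *advance* occurs inside a forward sweep, and between sweeps in the third case of the successor rule. Usually it moves $\mathtt z$ one place to the right. The only other possibility is the passage from block $K-1$ to block 0. If the host is $1\beta$, this passage reads
$$1\beta\mathtt z\ \cdot\ 1\beta\ \cdot\ 1\mathtt z\beta .$$
In both situations, the earlier necklace is followed by its own prefix before $\mathtt z$, and the later necklace is preceded by its own suffix after $\mathtt z$.

A *retreat* occurs inside a backward sweep. It moves $\mathtt z$ one place to the left.

A *turn* occurs in the first two cases of the successor rule. In the first case, a forward sweep ends and a backward sweep begins, both with $\mathtt z$ after the last symbol of the block. Only the right pair changes. In the second case, a backward sweep ends and a forward sweep begins, both with $\mathtt z$ after the first symbol of the block. Only the left pair changes.

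Let $e$ be the position of $\mathtt z$ in $\alpha$. We may use the following indices in Lemma 3.

| Step | Entry index $q$, if the step enters $\alpha$ | Exit index $p$, if the step leaves $\alpha$ |
|---|---|---|
| advance | $e$ | $e$ |
| retreat | $e+1$ | $e-1$ |
| turn | position of the pair's second symbol | position of the pair's first symbol |

Suppose that the sweep is forward. If $\alpha$ is entered and left by advances, then $p=q$ and nothing is missed. If it is left by a turn, then it is last in its sweep, $\operatorname{ind}(\omega)=c+1$, and it is entered by an advance. Lemma 3 gives (a). If it is entered by a turn, then it is first in its sweep, $\operatorname{ind}(\omega)=c-1$ by Lemma 4, and it is left by an advance. Lemma 3 gives (b).

Now suppose that the sweep is backward. Its first necklace is entered by a turn at a pair to the left of $\mathtt z$, so $q\le e-1=p$. Its last necklace is left by a turn at a pair to the right of $\mathtt z$, so $p\ge e+1=q$. Nothing is missed in either case. Every other necklace has $p=e-1$ and $q=e+1$, which gives (c). ∎

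**Lemma 11.** *Every necklace $\nu\in\mathbf N$ that is not exceptional is touched by a concatenation cycle or by a repair.*

*Proof.* Suppose that no concatenation cycle touches $\nu$, and use the notation of Lemma 10. Obtain $\rho$ from $\nu$ by deleting $\mathtt y$. By Remark 1, it suffices to show that $\rho\in\mathbf R$.

(a) Let $uv$ be the right pair of block $c$. In $\nu$, only $\mathtt x$ and $\mathtt y$ can separate the consecutive symbols of $uv\mathtt z$, and $\mathtt x$ lies between $u$ and $\mathtt z$. Since $c=\operatorname{ind}(\omega)-1$, the string $\rho$ is given by (R1).

(b) Let block $c$ of $\omega$ begin with $suv$. In $\nu$, only $\mathtt x$ and $\mathtt y$ can separate the consecutive symbols of $s\mathtt zuv$, and $\mathtt x$ lies between $\mathtt z$ and $v$. Since $c=\operatorname{ind}(\omega)+1$, the string $\rho$ is given by (R2).

(c) Here $\rho$ is obtained from $\omega$ by inserting $\mathtt{xz}$ or $\mathtt{zx}$ after some symbol $s$ of block $c=\operatorname{ind}(\omega)$. If $s$ is first in this block of $\omega$, then $\mathtt y$ lies between $s$ and the two inserted symbols, because $\alpha$ is not first in its sweep. If $s$ is last, then $\mathtt y$ immediately follows the two inserted symbols, because $\alpha$ is not last in its sweep. In both situations $\nu$ would be exceptional. So $s$ is neither first nor last, and $\rho$ is given by (R3). ∎

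#### 4.2.1 Proof of Claim 7

Call a vertex of the touch graph *attached* if its component contains a concatenation cycle. We use the following consequence of Lemma 10 several times.

$(*)$ If $\alpha$ lies in a forward sweep and is neither first nor last in it, then the concatenation cycle containing that sweep touches every necklace obtained by inserting $\mathtt x$ into $\alpha$.

**Ties.** Consider the tie of an orbit $O$, defined from the state $(\omega,c)$. For any $j$, insert $\mathtt y$ into the tie immediately after the $j$th symbol of $\omega$. The tie touches the resulting necklace. Deleting $\mathtt x$ from this necklace leaves a member of the forward sweep $S_j(\omega,c)$ that is neither first nor last. By $(*)$, the necklace is also touched by $U_{O,j}$.

So the tie and the $n-3$ cycles $U_{O,j}$ lie in one component. By Lemma 5, the attached vertices form at most $(n-4)!/K$ components. It remains to show that all other vertices are attached.

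**Repairs.** Let $\rho\in\mathbf R$. We insert $\mathtt y$ into $\rho$ to obtain a necklace that is touched by a concatenation cycle.

- For (R1), insert $\mathtt y$ immediately after $\mathtt z$. Deleting $\mathtt x$ leaves the second to last member of a forward sweep, so $(*)$ applies.
- For (R2), insert $\mathtt y$ immediately before $\mathtt z$. Deleting $\mathtt x$ leaves the second member of a forward sweep, so $(*)$ applies.
- For (R3), insert $\mathtt y$ between $\mathtt x$ and $\mathtt z$. Deleting $\mathtt x$ leaves a member of a backward sweep. Since $\mathtt x$ is no longer adjacent to $\mathtt z$, no case of Lemma 10 applies.

By Remark 1, $\rho$ touches the same necklace, so $\rho$ is attached. By Lemma 11, every necklace that is not exceptional is attached.

**Patches.** Given a patch, insert its missing symbol between $\mathtt x$ and $\mathtt z$. The patch touches the resulting necklace. That necklace is not exceptional, because $\mathtt x$ and $\mathtt z$ are adjacent in every exceptional necklace. Hence every patch is attached. Finally, every exceptional necklace is touched by its own patch, so it is attached too. ∎

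## 5 A matching lower bound

This section is independent of Sections 3 and 4. It refines the counting argument of [1]. As noted in the introduction, we recall a bound of this order being announced by Hunter and Raudvere.

For a permutation $\pi=p_1\cdots p_n$, define
$$\sigma\pi=p_2\cdots p_np_1,\qquad\tau\pi=p_2\cdots p_{n-1}p_1p_n,\qquad\theta\pi=p_2\cdots p_{n-2}p_1p_{n-1}p_n .$$
The orbits of these three maps have lengths $n$, $n-1$, and $n-2$, respectively.

The *weight* of a step $\pi\to\rho$ is the least number of symbols that must be appended to $\pi$ to obtain a string ending in $\rho$. Weights satisfy the triangle inequality. The only step of weight 1 from $\pi$ leads to $\sigma\pi$. The steps of weight 2 lead to $\sigma^2\pi$ and to $p_3\cdots p_np_2p_1$.

**Lemma 12.** *There is a listing of all $n!$ permutations that has total weight at most $L(n)-n$ and contains no step $\pi\to\sigma^2\pi$.*

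*Proof.* Listing the permutations by first occurrence in a shortest superpermutation gives total weight at most $L(n)-n$. Among all listings that meet this bound, choose one with the most steps of weight 1.

Suppose that it contains $\pi\to\sigma^2\pi$. Then no step of weight 1 enters or leaves $\sigma\pi$. Remove $\sigma\pi$ from its place and put it between $\pi$ and $\sigma^2\pi$. By the triangle inequality, the total weight does not increase. The number of steps of weight 1 does increase, a contradiction. ∎

**Theorem 13.** *If $n\ge4$, then*
$$L(n)\ge n!+(n-1)!+(n-2)!+\frac{(n-2)!}{(n-1)^2}+n-4 .$$

*Proof.* Fix a listing as in Lemma 12. Divide it into *runs*, the maximal stretches joined by steps of weight 1. Call the first permutation of a run a *head*. A permutation $\pi$ is a head exactly when $\sigma^{-1}\pi$ ends a run.

For a head $\pi$, let $\varphi(\pi)$ be the permutation listed after $\sigma^{-1}\pi$, and let the *cost* of $\pi$ be the weight of that step. If $\sigma^{-1}\pi$ is last in the listing, let $\varphi(\pi)$ be the first permutation and let the cost be 4. Then $\varphi$ permutes the heads, and every cost is at least 2. By Lemma 12, a head $\pi$ of cost 2 satisfies $\varphi(\pi)=\tau\pi$.

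Let $H$ be the number of heads, and let $W_i$ be the number of heads with cost at least $i$. There are $n!-H$ steps of weight 1. The other steps have total weight at least $2H+W_3+W_4-4$. Therefore
$$L(n)\ge n!+H+W_3+W_4+n-4.\tag{4}$$

**Counting heads.** Let $F$ be the number of cycles of $\varphi$ in which every head has cost 2. Each of them has length $n-1$. There is at least one other cycle, since some head has cost 4. Let $C+1$ be the number of other cycles.

Form a bipartite multigraph on the $(n-1)!$ necklace classes and the cycles of $\varphi$. Each head is an edge joining its class to its cycle. Every run lies in one class, every class contains a run, and the classes of consecutive runs are adjacent to a common cycle. So this multigraph is connected. Fix a spanning tree, call the heads outside it *surplus*, and let $G$ be their number. Then
$$H=(n-1)!+F+C+G.\tag{5}$$

Cut the $C+1$ other cycles after each head of cost at least 3. This gives $W_3$ *segments*. Each has the form $\pi,\tau\pi,\ldots,\tau^{i-1}\pi$ with $i\le n-1$, and we call it *full* if $i=n-1$. Let $D$ be the number of segments that are not full. Then $H\le(n-1)(F+W_3)-D$. Put
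$$E=F+W_3-(n-2)!,\qquad Z=C+G+W_4 .$$
With (4) and (5), we obtain
$$(n-1)E\ge F+D\qquad\text{and}\qquad L(n)\ge n!+(n-1)!+(n-2)!+E+Z+n-4.\tag{6}$$

**Consecutive segments.** Call a segment *good* if it is full, contains no surplus head, and ends with a head of cost exactly 3. Call it *bad* otherwise. At most $D+G+W_4$ segments are bad.

Suppose that a good segment starts at $\pi=p_1\cdots p_n$, and that the next segment on its cycle is good and starts at $\rho$. We show that $\rho=\theta\pi$.

Let $\gamma=p_2\cdots p_{n-2}$. The last head of the first segment is $p_{n-1}p_1\gamma p_n$. So $\rho$ is reached from $p_np_{n-1}p_1\gamma$ by a step of weight 3. Hence $\rho=\gamma abc$, where $\{a,b,c\}=\{p_1,p_{n-1},p_n\}$.

Assume that $c\ne p_n$. The last symbol is constant along a segment, so the two segments are distinct. The first meets every class obtained by inserting $p_n$ into the cyclic string $\gamma p_{n-1}p_1$. The second meets every class obtained by inserting $c$ into the cyclic string $\gamma ab$. Deleting $c$ from the former string and $p_n$ from the latter leaves the same cyclic string, namely $\gamma$ followed by the one remaining symbol. Reinserting both $c$ and $p_n$ in their respective gaps gives a class that meets both segments. The two corresponding heads are parallel edges of the multigraph, so one of them is surplus. This contradicts goodness.

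Thus $c=p_n$, and $\rho$ is $\tau\pi$ or $\theta\pi$. Since $\tau\pi$ is the second head of the first segment, it does not start a segment. Therefore $\rho=\theta\pi$.

**Counting segments.** The orbits of $\theta$ have length $n-2$. So a cycle with no bad segment consists of exactly $n-2$ segments. There are at most $C$ such cycles, because some cycle contains a head of cost 4. On a cycle with a bad segment, at most $n-2$ good segments occur consecutively. Hence
$$W_3\le(n-1)(D+G+W_4)+(n-2)C\le(n-1)(D+Z).$$
By (6) we have $E\ge0$, and so
$$(n-2)!\le F+W_3\le(n-1)(F+D)+(n-1)Z\le(n-1)^2(E+Z).$$
Substituting this bound on $E+Z$ into (6) completes the proof. ∎

For $n\ge15$ we have $(n-2)(n-3)\ge\frac34(n-1)^2$. Theorem 13 and Corollary 8 therefore give the main result.

**Corollary 14.** $L(n)=n!+(n-1)!+(n-2)!+\Theta((n-4)!)$.
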